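\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\R}{\mathbb R}
\newcommand{\frk}{\mathfrak k}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{On the epimorphism theorem for diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the diffeomorphism group of a compact connected manifold. Pestov and Uspenskij proved that the stabilizer of a point is epimorphically embedded in $G$, in the category of Lie groups modelled on complete locally convex spaces. We give a short elementary proof, which consists of one identity for Lie brackets and one family of test functions. Completeness is not needed.
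\end{abstract}

\section{Introduction}

An inclusion $H\to G$ in a category of groups is an \emph{epimorphism} when every morphism defined on $G$ is determined by its restriction to $H$.

For Hausdorff topological groups this certainly happens if $H$ is dense. Answering a question of Hofmann, Uspenskij \cite{U} showed that it also happens for some proper closed subgroups, such as the stabilizer of a point in the homeomorphism group of a compact connected manifold. Pestov and Uspenskij later found the following smooth counterpart, which is the main theorem of \cite{PU}.

\begin{theorem}[Pestov--Uspenskij]
\label{t:main}
Suppose that $p$ is a point of a compact connected smooth manifold $X$. Put $G=\Diff X$ and $H=\{g\in G: g(p)=p\}$. If two smooth homomorphisms from $G$ to a Lie group $K$ modelled on a locally convex space agree on $H$, then they are equal. In particular, $H\to G$ is an epimorphism among Lie groups modelled on complete locally convex spaces.
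\end{theorem}

The proof in \cite{PU}, the only one we know of, uses semidirect products to reduce the problem to equivariant maps from $X$ to a Lie group $F$ on which $G$ acts. Such a map pulls the dual of the Lie algebra of $F$ back to the space of $1$-forms on $X$. The Banach--Alaoglu theorem and a factorization through metrizable $G$-modules show that this dual is a union of invariant $\sigma$-compact subspaces. A Baire category argument, whose last step is written out for the circle, shows that among $1$-forms the only such subspace is zero.

We compare the two homomorphisms directly and need none of these steps. Let $\Vect X$ be the Lie algebra of smooth vector fields on $X$, with its usual bracket and the $C^\infty$-topology. In Section~\ref{s:red} we recall why Theorem~\ref{t:main} is a consequence of its infinitesimal form:

\smallskip
\emph{$(*)$ Let $\frk$ be a Hausdorff locally convex Lie algebra with jointly continuous bracket. If continuous homomorphisms $\phi,\psi\colon\Vect X\to\frk$ agree on all fields vanishing at $p$, then $\phi=\psi$.}
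\smallskip

Section~\ref{s:idea} explains the idea behind $(*)$. Section~\ref{s:details} contains the whole proof, which is the same in all dimensions.

Two ideas are borrowed from \cite{PU}. The first is that a neighborhood in the $C^\infty$-topology controls only finitely many derivatives; this also drives the argument of \cite[Section~4]{PU}. The second is to bracket the difference of two homomorphisms repeatedly with a fixed element. That device appears in \cite[Section~6]{PU}, where it is credited to the referee and serves a different result, on $SL_2(\R)$ and Banach--Lie groups. The computation in Lemma~\ref{l:id} is of the kind familiar from highest weight modules.

\section{Reduction to Lie algebras}
\label{s:red}

As in \cite{PU}, the manifold $X$ has no boundary, and Lie groups are understood in the sense of \cite{M,N}; in particular, their model spaces are Hausdorff. We use three basic facts.

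\begin{enumerate}
\item[(a)] The Lie algebra of a Lie group has a jointly continuous bracket. The differential $d\alpha$ at the identity of a smooth homomorphism $\alpha$ is a continuous homomorphism of Lie algebras \cite[\S II.1]{N}.

\item[(b)] Smooth homomorphisms $\alpha,\beta\colon G\to K$ with $d\alpha=d\beta$ agree on the identity component $G_0$ \cite[\S II.4]{N}. (The map $j(g)=\alpha(g)\beta(g)^{-1}$ satisfies $j(gg')=\alpha(g)j(g')\beta(g)^{-1}$. Its differential vanishes at the identity, hence everywhere.)

\item[(c)] The Lie algebra of $\Diff X$ is $\Vect X$ with the sign of the bracket reversed. The flow $t\mapsto\exp tu$ of a field $u$ is a smooth curve in $\Diff X$ with initial velocity $u$; see \cite{M} and \cite[Example II.3.14]{N}.
\end{enumerate}

\begin{proposition}
\label{p:red}
Assertion $(*)$ implies Theorem~\ref{t:main}.
\end{proposition}

\begin{proof}
Let $\alpha,\beta\colon G\to K$ be smooth homomorphisms that agree on $H$. If $u(p)=0$, the flow of $u$ lies in $H$, and differentiating $\alpha(\exp tu)=\beta(\exp tu)$ gives $d\alpha(u)=d\beta(u)$. By (a) and (c), assertion $(*)$ applies to $\phi=-d\alpha$ and $\psi=-d\beta$. Thus $d\alpha=d\beta$, and $\alpha=\beta$ on $G_0$ by (b).

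If fields $u_1,\dots,u_m$ form a basis of the tangent space at $x\in X$, then
\[
(t_1,\dots,t_m)\mapsto(\exp t_1u_1)\cdots(\exp t_mu_m)\,x
\]
is a local diffeomorphism at $0$. So every $G_0$-orbit is open, and since $X$ is connected there is only one. Hence $G=G_0H$, and $\alpha=\beta$.
\end{proof}

\section{Idea of the proof of $(*)$}
\label{s:idea}

Fix a field $v$ and let $a=\phi(v)-\psi(v)$. For every $n$ we shall find an element $a_n\in\frk$ such that the equation
\[
[a_n,\phi(u)]=a
\]
has solutions $u\in\Vect X$ of arbitrarily small $C^n$-norm. On the other hand, when $[y,\phi(u)]$ is measured by a given seminorm, it is controlled by a $C^n$-norm of $u$, with \emph{the same $n$ for all $y$}. Taking $y=a_n$ shows that the seminorm vanishes on $a$.

The following example, which is not used in the proof, suggests what $a_n$ should be. Let $\frk$ be the semidirect product of the space of distributions $C^\infty(X)^*$ with $\Vect X$. The homomorphisms $\phi(u)=(0,u)$ and $\psi(u)=(u\cdot\delta_p,u)$ agree exactly when $u(p)=0$. This does not contradict $(*)$, because the bracket is only separately continuous. Joint continuity fails on the derivatives of $\delta_p$ of growing order, and these are obtained by bracketing $a$ repeatedly with $\phi(v)$. We form the same brackets in general.

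\section{Details of the argument}
\label{s:details}

Let $\phi,\psi$ be as in $(*)$, and fix $v\in\Vect X$ with $v(p)\ne0$. For $f\in C^\infty(X)$ denote by $f',f'',\dots$ the successive derivatives of $f$ along $v$, so that $[v,fv]=f'v$. Put
\[
a=a_0=\phi(v)-\psi(v),\qquad a_n=[a_{n-1},\phi(v)]\quad(n\ge1).
\]
We have to show that $a=0$.

\begin{lemma}
\label{l:id}
If $n\ge0$ and $f(p)=f'(p)=\dots=f^{(n)}(p)=0$, then
\[
[a_n,\phi(fv)]=f^{(n+1)}(p)\,a.
\]
\end{lemma}

\begin{proof}
Let $n=0$, so that the hypothesis is $f(p)=0$. The fields $fv$ and $f'v-f'(p)v$ vanish at $p$, so $\phi$ and $\psi$ agree on both. Therefore
\[
[a,\phi(fv)]=[\phi(v),\phi(fv)]-[\psi(v),\psi(fv)]=(\phi-\psi)(f'v)=f'(p)\,a.
\]
For $n\ge1$ the Jacobi identity gives
\[
[a_n,\phi(fv)]=[a_{n-1},\phi(f'v)]+\bigl[[a_{n-1},\phi(fv)],\phi(v)\bigr].
\]
The case $n-1$ applies to both $f'$ and $f$. It shows that the first summand is $f^{(n+1)}(p)\,a$ and the second is $[f^{(n)}(p)\,a,\phi(v)]=0$.
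\end{proof}

\begin{proof}[Proof of $(*)$]
The topology of $\Vect X$ is defined by the increasing sequence of $C^n$-norms $\norm{\cdot}_n$, computed in a fixed finite cover of $X$ by closed coordinate balls. Let $q$ be a continuous seminorm on $\frk$. The bilinear map $(y,u)\mapsto[y,\phi(u)]$ is jointly continuous, so there are a continuous seminorm $r$ on $\frk$ and an integer $n\ge0$ such that
\begin{equation}
\label{e:cont}
q([y,\phi(u)])\le r(y)\,\norm{u}_n\qquad\text{for all } y\in\frk,\ u\in\Vect X.
\end{equation}
Since $v(p)\neq0$, we can pick $s\in C^\infty(X)$ with $s(p)=0$ and $s'(p)=1$. For $0<\e\le1$ put
\[
f_\e=\frac{\bigl(\e\sin(s/\e)\bigr)^{n+1}}{(n+1)!}.
\]
At the point $p$ the function $\e\sin(s/\e)$ has value $0$ and derivative $1$ along $v$. By the Leibniz rule, $f_\e^{(k)}(p)=0$ for $0\le k\le n$, and $f_\e^{(n+1)}(p)=1$. Lemma~\ref{l:id} thus gives
\[
a=[a_n,\phi(f_\e v)].
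\]
All derivatives of $\sin^{n+1}$ are bounded on $\R$. By the chain rule, the partial derivatives of $f_\e$ of order $k\le n$ are $O(\e^{n+1-k})$, uniformly on each coordinate ball. Hence $\norm{f_\e v}_n\le C\e$ with $C$ independent of $\e$, and \eqref{e:cont} yields
\[
q(a)\le r(a_n)\,C\e.
\]
Letting $\e\to0$, we get $q(a)=0$. As $q$ was arbitrary and $\frk$ is Hausdorff, $a=0$.

So $\phi(v)=\psi(v)$ whenever $v(p)\ne0$. For the remaining fields this equality is the hypothesis.
\end{proof}

By Proposition~\ref{p:red}, Theorem~\ref{t:main} is proved.

\section{The case of non-compact manifolds}

Let $X$ be any connected $\sigma$-compact manifold. The group $\Diff_c X$ of compactly supported diffeomorphisms is a Lie group, and (c) holds for it with compactly supported fields in place of all fields \cite{Mi}. \emph{Theorem~\ref{t:main} remains true for $G=\Diff_c X$.} Indeed, Proposition~\ref{p:red} and Lemma~\ref{l:id} are proved as before. Estimate \eqref{e:cont} is needed only for fields $u$ supported in the compact set $\operatorname{supp}v$, and on the space of such fields the topology is again defined by the $C^n$-norms.

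\begin{thebibliography}{9}

\bibitem{Mi} P.W. Michor, \emph{Manifolds of differentiable mappings}, Shiva Publishing, Orpington, 1980.

\bibitem{M} J. Milnor, \emph{Remarks on infinite-dimensional Lie groups}, in: Relativit\'e, groupes et topologie II, North-Holland, 1984, 1007--1057.

\bibitem{N} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. \textbf{1} (2006), 291--468; arXiv:1501.06269.

\bibitem{PU} V.G. Pestov and V.V. Uspenskij, \emph{On epimorphisms in some categories of infinite-dimensional Lie groups}, J. Lie Theory \textbf{31} (2021), no.~3, 871--884; arXiv:2102.07276.

\bibitem{U} V.V. Uspenskij, \emph{The epimorphism problem for Hausdorff topological groups}, Topology Appl. \textbf{57} (1994), 287--294.

\end{thebibliography}
\end{document}
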